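\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,natbib}
\usepackage[textwidth=6.1in,centering]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Necessary and sufficient conditions for the existence of moments in high dimensional importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{abstract}
\noindent In a latent Gaussian model, the $n^{\text{th}}$ moment of the weights of a Gaussian importance sampler is known to be finite when a certain matrix is positive definite and, under a tail condition, infinite when it is negative definite. We give a necessary and sufficient condition that holds for every real $n>0$, every Gaussian proposal and every design matrix. It covers the classical generalized linear models, together with probit, multinomial, duration and stochastic volatility models, and it decides the boundary cases. For the Laplace proposal in Poisson and stochastic volatility models, the moment is finite if and only if the matrix is copositive-plus on an explicit cone. This can be checked in linear time for a scalar autoregressive state, but deciding whether the variance is finite is co-NP-complete for a three-dimensional state. For an arbitrary concave log measurement density we find the exact order at which the moments become infinite.
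\bigskip

\noindent {\sc Keywords}: copositive matrices, generalized linear mixed models, Laplace approximation, state space models
\end{abstract}

\section{Introduction}
This paper determines which moments of the importance weights exist when the likelihood of a latent Gaussian model is estimated with a Gaussian proposal. A finite second moment gives the estimator its usual central limit theorem \citep{Geweke89}. Other moments control the bias of self-normalized importance sampling and the convergence of independent Metropolis--Hastings \citep{DJKW}. The extreme value tests of \citet{KSC} examine the question by simulation. We are concerned with answering it from the model and the proposal alone.

The closest earlier work is \citet{PTSK}, referred to below as PTSK. Let $Q$ and $Q^*$ be the precision matrices of the latent vector and the proposal, and let $V=nQ-(n-1)Q^*$. Under conditions on the tails of the measurement density, PTSK prove that the $n^{\text{th}}$ moment is finite if $V$ is positive definite and infinite if $V$ is negative definite. Their result leaves out indefinite and singular matrices. These are not exceptional, because $V$ typically becomes singular and then indefinite as $n$ increases from one. \citet{Schmon} study the moments for proposals centered at the mode in models with a univariate random effect. \citet{Chan} gives a necessary condition on the diagonal of $Q^*$ for bounded weights, and constructs a non-Gaussian proposal with bounded weights for scalar states. We know of no earlier necessary and sufficient condition for the multivariate problem.

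Our main result, Proposition~\ref{prop:main}, is such a condition. It applies to measurement densities built from piecewise quadratic exponents, superquadratic penalties and powers of piecewise affine functions, possibly on a polyhedral support. It makes no assumption on $V$ and does not require concavity. For Poisson, logit, negative binomial and stochastic volatility models it takes a simple form: the moment exists if and only if its integrand tends to zero along every half-line. Positive definiteness turns out not to be necessary, even under the tail condition of PTSK, so the remark to that effect after their Proposition~2 needs to be amended.

For an arbitrary concave log measurement density, and also for Gaussian mixture proposals, we find the critical order $n^*$ that separates finite from infinite moments. In this generality we do not decide the single case $n=n^*$. An example shows that the half-line test is false there, even for exponential families with a canonical link.

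We also obtain specific results for the state space sampler of \citet{SP97} and \citet{DK97} (SPDK). With a scalar autoregressive state, the exact condition is positive semidefiniteness of $V$ when the autoregressive coefficient is nonnegative, and positivity of the diagonal of $V$ when it is negative. With a three-dimensional state no efficient exact test exists unless P $=$ NP.

The proofs draw on three ideas from other fields. \citet{Eaves} showed that a quadratic function is bounded below on a polyhedron if it is bounded below on every half-line in it, and our main result is an analogue for integrals. \citet{BD} certify strict copositivity by dividing a cone into simplicial cones on which the matrix has nonnegative entries, and our Lemma~\ref{lem:cones} is a version that allows the quadratic form to have zeros. The degree in Proposition~\ref{prop:main} is a form of the power counting of \citet{Weinberg}.

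Section~\ref{sec:IS} fixes the notation and Section~\ref{sec:general} states the general results. Section~\ref{sec:models} applies them to mixed models and state space models. Section~\ref{sec:illustrations} works through four examples. The proofs are in Appendix A.

\section{Importance sampling}\label{sec:IS}
Let $y$ be the data and let $\alpha\in\R^d$ be a latent vector with density $p(\alpha)=N(\alpha|\mu,Q^{-1})$. Write $l(\alpha)=\log p(y|\alpha)$. The likelihood $\int p(y|\alpha)p(\alpha)\dd\alpha$ is estimated by averaging the weights $\omega(\alpha)=p(y|\alpha)p(\alpha)/g(\alpha)$ over independent draws from a proposal $g$. For real $n>0$ put
\[
M_n=E_g[\omega(\alpha)^n]=\int f(\alpha)\dd\alpha,\qquad f=\omega^n g .
\]
Except in Proposition~\ref{prop:critical}, the proposal is $g(\alpha)=N(\alpha|\mu^*,Q^{*-1})$. Then
\begin{equation}\label{eq:f}
\log f(\alpha)=\text{constant}+nl(\alpha)-\tfrac12\alpha'V\alpha+\zeta'\alpha,
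\end{equation}
where
\[
V=nQ-(n-1)Q^*,\qquad \zeta=nQ\mu-(n-1)Q^*\mu^* .
\]
For a symmetric matrix, $A>0$ means positive definite and $A\ge0$ means positive semidefinite. Inequalities between vectors are componentwise. We write $a\asymp b$ when $a/b$ lies between two positive constants, and $x_+=\max(x,0)$. A polyhedron is a finite intersection of closed half-spaces.

In this notation, Proposition~2 of PTSK has two parts. If $l$ has an affine upper bound and $V>0$, then $M_n<\infty$. If $l(\alpha)/\alpha_j^2\to0$ as some coordinate $\alpha_j$ tends to $+\infty$, or to $-\infty$, and $-V>0$, then $M_n=\infty$. Their proof of the second part uses only that $V_{jj}<0$.

\section{General properties of importance weights}\label{sec:general}
We first locate the order at which the moments become infinite. The quadratic decay of the measurement density in the direction $u$ is
\[
h(u)=\liminf_{t\to\infty,\ v\to u}\frac{-2l(tv)}{t^2}.
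\]

\begin{proposition}\label{prop:critical}
Let $l:\R^d\to[-\infty,\infty)$ be concave and finite on some open set. Let $g$ be a finite mixture of Gaussian densities with positive mixing weights and precision matrices $Q^*_k$. Define
\[
\rho=\inf_{u\ne0}\frac{u'Qu+h(u)}{\min_k u'Q_k^*u},
\]
and let $n^*=1/(1-\rho)$ if $\rho<1$ and $n^*=\infty$ otherwise. Then $M_n<\infty$ for $n<n^*$ and $M_n=\infty$ for $n>n^*$.
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

The condition $V>0$ is what results from replacing $h$ by zero for a single Gaussian. The harder question is what happens at $n=n^*$, where the quadratic terms cancel in some directions. The answer depends on finer features of the measurement density, which we describe as follows.

\begin{assumption}\label{as:general}
There is a polyhedron $P\subseteq\R^d$ with nonempty interior such that $p(y|\alpha)=0$ outside $P$ and, on the interior of $P$,
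\begin{equation}\label{eq:class}
p(y|\alpha)\asymp\exp\Big\{-q(\alpha)-\sum_{j}W_j(a_j'\alpha)\Big\}\prod_{i}\lambda_i(\alpha)^{\gamma_i}.
\end{equation}
The sum and the product are finite and may be empty, $a_j\in\R^d$, $\gamma_i\in\R$, and the following hold.
\begin{itemize}
\item[(a)] $P$ is a finite union of $d$-dimensional polyhedra, called cells. The functions $q$ and $\lambda_i$ are defined on $P$. On each cell, $q$ is a polynomial of degree at most two and each $\lambda_i$ is affine.
\item[(b)] Each $\lambda_i$ is positive on the interior of $P$, and either $\lambda_i\ge1$ or $\gamma_i\ge0$.
\item[(c)] Each $W_j:\R\to[0,\infty)$ is nondecreasing, and $W_j(s)/s^2\to\infty$ as $s\to+\infty$.
\end{itemize}
\end{assumption}

Table~\ref{tab:models} lists measurement densities of this form. Products of such densities satisfy the assumption again, provided that their supports have a common interior point. Any number of conditionally independent observations of different types, with arbitrary covariates, may therefore be combined.

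\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline\hline
Observation & $q$ & $W$ & $\lambda^\gamma$\\
\hline
Poisson, log link & $-y\eta$ & $e^\eta$ &\\
Binomial, logit link, $N$ trials & $N\eta_+-y\eta$ &&\\
Negative binomial, log link, size $r$ & $(y+r)\eta_+-y\eta$ &&\\
Multinomial logit & $\max_k\eta_k-\eta_y$ &&\\
Complementary log-log, $y=0$ & $0$ & $e^\eta$ &\\
Complementary log-log, $y=1$ & $(-\eta)_+$ &&\\
Gamma, log link, shape $\nu$ & $\nu\eta$ & $\nu ye^{-\eta}$ &\\
Stochastic volatility, Gaussian, $y\neq0$ & $\eta/2$ & $y^2e^{-\eta}/2$ &\\
Stochastic volatility, $t_\nu$, $y\ne0$ & $\{\eta+(\nu+1)(-\eta)_+\}/2$ &&\\
\hline
Gaussian, variance $\varpi$ & $(y-\eta)^2/(2\varpi)$ &&\\
Probit, $y=0$ & $\eta_+^2/2$ && $(1+\eta_+)^{-1}$\\
Student $t_\nu$, location $\eta$ & $0$ && $(1+|y-\eta|)^{-\nu-1}$\\
Gamma, canonical link & $-\nu y\eta$ && $(-\eta)^\nu$\\
Negative binomial, canonical link & $-y\eta$ && $\min(1,-\eta)^r$\\
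\hline\hline
\end{tabular}
\caption{Terms in \eqref{eq:class} for one observation with linear predictor $\eta=z'\alpha+\eta_0$. In the last two rows $P=\{\eta\le0\}$, and elsewhere $P=\R^d$. For a probit observation $y=1$, replace $\eta$ by $-\eta$.}
\label{tab:models}
\end{table}

Under Assumption~\ref{as:general} define
\[
K=\{u:a_j'u\le0\text{ for all }j\},\qquad F(\alpha)=nq(\alpha)+\tfrac12\alpha'V\alpha-\zeta'\alpha .
\]
The cone $K$ contains the directions in which all the penalties $W_j$ stay bounded. By \eqref{eq:f}, on the interior of $P$,
\begin{equation}\label{eq:fclass}
f(\alpha)\asymp\exp\Big\{-F(\alpha)-n\sum_jW_j(a_j'\alpha)\Big\}\prod_i\lambda_i(\alpha)^{n\gamma_i}.
\end{equation}

Let $D$ be a nonempty polyhedron contained in a cell, and let $R\ne\{0\}$ be a polyhedral cone contained in $K$, with $D+R\subseteq D$. We call $(D,R)$ a \emph{pair}. The pair is \emph{flat} if $F(x+u)=F(x)$ for all $x\in D$ and $u\in R$. A function $\lambda$ that is affine on $D$ \emph{increases along} the pair if $\lambda(x+u)>\lambda(x)$ for some $x\in D$ and $u\in R$. Put $\epsilon_i=1$ if $\lambda_i$ increases along the pair, $\epsilon_i=-1$ if $\lambda_i$ vanishes on $D$, and $\epsilon_i=0$ otherwise. The \emph{degree} of the pair is
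\begin{equation}\label{eq:degree}
\deg(D,R)=\dim R-(d-\dim D)+n\sum_i\gamma_i\epsilon_i .
\end{equation}

\begin{proposition}\label{prop:main}
Suppose that Assumption~\ref{as:general} holds. For every Gaussian proposal and every $n>0$, $M_n<\infty$ if and only if
\begin{itemize}
\item[(i)] $F$ is bounded below on each half-line $\{x+tu:t\ge0\}\subseteq P$ with $u\in K$, and
\item[(ii)] every flat pair has negative degree.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

To interpret the degree, move a distance of order $t$ along $R$. Near a flat pair, $F$ stays bounded on a box with sides of order $t$ in the directions of $R$, of order one in the remaining directions of $D$, and of order $1/t$ across $D$. This box contributes about $t^{\deg(D,R)}$ to $M_n$. The substance of the proposition is that, once (i) holds, nothing else can make the integral diverge. The proof constructs a finite list of flat pairs on which it is enough to check (ii).

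\begin{remark}\label{rem:IG}
The inverse Gaussian density with canonical link is proportional to $\exp\{(y\eta+\sqrt{-2\eta})/\varpi\}$ on $\eta\le0$. To cover it, multiply the right side of \eqref{eq:class} by $\exp\{\sum_k\nu_k(\alpha)^{1/2}\}$, where the finitely many functions $\nu_k\ge0$ are affine on each cell. Then $M_n<\infty$ if and only if (i) and (ii) hold and no $\nu_k$ increases along a flat pair. This is also proved in Appendix A.
\end{remark}

\subsection{A matrix form of the existence condition}\label{sec:matrix}
The models in the upper part of Table~\ref{tab:models}, and their products, satisfy a stronger assumption. To see this, drop the offsets from $q$, which changes $q$ by a bounded amount.

\begin{assumption}\label{as:linear}
Assumption~\ref{as:general} holds with $P=\R^d$, with no factors $\lambda_i$, and with $q$ piecewise linear and $q(tu)=tq(u)$ for $t\geq0$.
\end{assumption}

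\begin{proposition}\label{prop:lines}
Suppose that Assumption~\ref{as:linear} holds, and let $\xi(u)=nq(u)-\zeta'u$. The following are equivalent.
\begin{itemize}
\item[(a)] $M_n<\infty$.
\item[(b)] $f(x+tu)\to0$ as $t\to\infty$, for all $x$ and all $u\ne0$.
\item[(c)] For each nonzero $u\in K$, either $u'Vu>0$, or $Vu=0$ and $\xi(u)>0$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

The \emph{Laplace proposal} takes $\mu^*$ to be the mode of $p(y|\alpha)p(\alpha)$ and $Q^*=Q+C$, where $C$ is minus the Hessian of $l$ at $\mu^*$. For this proposal the condition on $\xi$ holds automatically. Following \citet{CHL}, call $V$ \emph{copositive-plus} on $K$ if $u'Vu\ge0$ for all $u\in K$, and $Vu=0$ whenever $u\in K$ and $u'Vu=0$.

\begin{proposition}\label{prop:laplace}
Suppose that Assumption~\ref{as:linear} holds, that $l$ is concave and twice continuously differentiable, and that $g$ is the Laplace proposal. Then $M_n<\infty$ if and only if $V=Q-(n-1)C$ is copositive-plus on $K$. In particular,
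\begin{equation}\label{eq:nstar}
n^*=1+\inf\Big\{\frac{u'Qu}{u'Cu}:u\in K,\ u'Cu>0\Big\},
\end{equation}
where the infimum of the empty set is $\infty$.
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

\section{Models}\label{sec:models}
\subsection{Generalized linear mixed models}
Consider one cluster with random effects $\alpha$, random effects design matrix $Z$ and the Laplace proposal. For binomial and multinomial logit models, and for the negative binomial model with log link, there are no penalties $W_j$ and $K=\R^d$. Proposition~\ref{prop:laplace} gives
\[
M_n<\infty\quad\Longleftrightarrow\quad Q-(n-1)C\ge0 .
\]
The eigenvalue check of PTSK is thus exact for these models once zero eigenvalues are accepted.

For the Poisson model $K=\{u:Zu\le0\}$, and the design matters. Suppose that there is a random intercept and a random slope, with observations at times $0,1,\ldots,4$, as in the epilepsy application of PTSK. Then $K$ is generated by $r_1=(0,-1)'$ and $r_2=(-4,1)'$. In this basis, if the off-diagonal entry $r_1'Vr_2$ is nonpositive, copositivity is the same as semidefiniteness. If it is positive, $V$ is copositive-plus exactly when both diagonal entries are positive. Hence $M_n<\infty$ if and only if either $V\ge0$ or the three numbers $r_1'Vr_1$, $r_1'Vr_2$ and $r_2'Vr_2$ are all positive.

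\subsection{Nonlinear non-Gaussian state space models}
\subsubsection{Checking the existence of moments for a scalar state}
Let $\alpha_1,\ldots,\alpha_T$, $T\ge2$, be a stationary Gaussian AR(1) process with mean $\mu_0$, coefficient $|\phi|<1$ and innovation variance $\sigma^2$. The matrix $\sigma^2Q$ is tridiagonal, with diagonal $(1,1+\phi^2,\ldots,1+\phi^2,1)$ and off-diagonal entries $-\phi$. We consider Poisson observations with mean $\exp(\beta+\alpha_t)$, and stochastic volatility observations $y_t\sim N(0,e^{\alpha_t})$ with all $y_t\ne0$. The SPDK sampler uses the Laplace proposal, for which $C$ is diagonal with entries $C_t>0$.

\begin{proposition}\label{prop:ar}
For either observation model, the SPDK sampler has the following properties.
\begin{itemize}
\item[(i)] If $\phi\ge0$, then $M_n<\infty$ if and only if $Q-(n-1)C\ge0$.
\item[(ii)] If $\phi<0$, then $M_n<\infty$ if and only if $(n-1)C_t<Q_{tt}$ for all $t$. This also holds for every other mean $\mu^*$ and every nonnegative diagonal $C$.
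\item[(iii)] Fix the parameters and a data sequence with $\sup_t|y_t|=\infty$. The critical order for the first $T$ observations tends to $1$ as $T\to\infty$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

The conditions in (i) and (ii) take $O(T)$ operations to check. For $C_t=1/v$ and $\phi<0$, part (ii) says that $M_n<\infty$ exactly when $v>(n-1)\sigma^2$. Proposition~4 of PTSK requires $v\ge(n-1)\sigma^2/(1-|\phi|)^2$. Data from either model are almost surely unbounded, so by (iii) the SPDK weights have infinite variance for all long enough series, at every parameter value. This agrees with the numerical findings of PTSK and \citet{Chan}.

\subsubsection{Checking the existence of moments for a multivariate state}
A positive definite block tridiagonal matrix is the precision of a Gaussian Markov chain with time-varying coefficients. For such chains the exact condition can be hard to check.

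\begin{proposition}\label{prop:hard}
Let the $y_j$ be conditionally independent Poisson variables with means $e^{\alpha_j}$. Given the counts and rational $\mu,Q,\mu^*,Q^*$, deciding whether $M_2<\infty$ is co-NP-complete. This remains true if $g$ is the Laplace proposal, $\mu=0$, all the counts equal one, and $Q$ is block tridiagonal with $3\times3$ blocks.
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

The reduction is from subset sum, as in the hardness proof for copositivity of \citet{MK}. \citet{DPK} use the same source problem for sparse quadratic programs. We do not settle the complexity for $2\times2$ blocks.

\section{Illustrations}\label{sec:illustrations}
\subsection{A Poisson model with two observations}
Take $T=2$, $y=(1,1)'$, $\beta=\mu_0=0$ and $\sigma^2=1/2$. The mode is zero and $C=I$. For $\phi=\pm0.9$ the eigenvalues of $Q$ are $0.2$ and $3.8$, so $V>0$ exactly when $n<1.2$. By Proposition~\ref{prop:ar}, if $\phi=0.9$ then $M_n<\infty$ exactly when $n\le1.2$. If $\phi=-0.9$ then $M_n<\infty$ exactly when $n<3$. The moment of critical order is finite in the first case and infinite in the second. In the second case the variance is finite although $V$ is indefinite at $n=2$, and both tail assumptions of PTSK hold.

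\subsection{A probit model}
Let $d=1$, $\mu=0$, $Q=1$ and $p(y|\alpha)=\Phi(\alpha)\Phi(-\alpha)\asymp e^{-\alpha^2/2}(1+|\alpha|)^{-1}$, where $\Phi$ is the standard normal distribution function. The Laplace proposal has $\mu^*=0$ and $Q^*=1+4/\pi$. The condition $V>0$ holds only for $n<1+\pi/4\approx1.79$. However, $F(\alpha)=\{2n-(n-1)Q^*\}\alpha^2/2$, so $n^*=(4+\pi)/(4-\pi)\approx8.32$. At $n=n^*$ the flat pairs have degree $1-n^*<0$. Thus $M_n<\infty$ exactly when $n\le n^*$.

\subsection{An orthant probability}
Let $d\ge2$, $p(y|\alpha)=1\{\alpha\ge0\}$, $\mu=\mu^*=0$, $Q=dI$ and $Q^*=(2d+1)I-\mathbf{1}\mathbf{1}'$. For $n=2$ we have $F(\alpha)=\sum_{j<k}\alpha_j\alpha_k$, which is nonnegative on $P$. In every flat pair $D$ is a half-line on a coordinate axis, and the degree is $2-d$. The variance is therefore infinite for $d=2$ and finite for $d\ge3$, although $f$ is constant along the axes in both cases.

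\subsection{An exponential family for which half-lines do not suffice}
Consider the natural exponential families generated by densities proportional to $\exp(-|y|^3/3)$ and $\exp(-2|y|^{3/2}/3)$. By Laplace's method their cumulant functions satisfy $b_1(\eta)\sim\frac23|\eta|^{3/2}$ and $b_2(\eta)\sim\frac13|\eta|^3$ as $|\eta|\to\infty$. Observe $y=0$ from each, with canonical parameters $\alpha_1$ and $\alpha_2$. Take $n=2$, $\mu=\mu^*=0$ and $Q=2I$, and let $Q^*$ have diagonal entries $4$ and off-diagonal entry $a\in(0,4)$. Then
\[
\log f(\alpha)=\text{constant}+a\alpha_1\alpha_2-2b_1(\alpha_1)-2b_2(\alpha_2).
\]
For every $a$ we have $n^*=2$, and $f$ decays faster than exponentially along every half-line. Young's inequality $|\alpha_1\alpha_2|\le\frac23|\alpha_1|^{3/2}+\frac13|\alpha_2|^3$ shows that $M_2<\infty$ for $a<2$. On the unit ball centered at $(t^2,t)$, however, $\log f=(a-2+o(1))t^3$ as $t\to\infty$, so $M_2=\infty$ for $a>2$. The equivalence of (a) and (b) in Proposition~\ref{prop:lines} therefore does not extend to all concave $l$.

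\appendix
\section*{Appendix A}
Throughout, $c,c_1,c_2$ denote positive constants whose values may change between occurrences.

\begin{proof}[Proof of Proposition \ref{prop:critical}]
The function $l$ has an affine upper bound, so $h\ge0$ and $f$ is locally bounded. Put $G(u)=\min_ku'Q_k^*u$ and $H(u)=nu'Qu-(n-1)G(u)$. Since $\log g(\alpha)=-G(\alpha)/2+O(1+|\alpha|)$,
\[
\log f(\alpha)=nl(\alpha)-\tfrac12H(\alpha)+O(1+|\alpha|).
\]
By the definition of $n^*$, the quantity $nh(u)+H(u)$ is positive for all $u\neq0$ if $n<n^*$, and negative for some $u$ if $n>n^*$.

Let $n<n^*$. Suppose that $\limsup_{|\alpha|\to\infty}\log f(\alpha)/|\alpha|^2\ge0$. Choose a sequence attaining this upper limit whose directions converge to a unit vector $u$. Then $nh(u)+H(u)\le0$, a contradiction. Hence $f$ has a Gaussian upper bound and $M_n<\infty$.

Let $n>n^*$ and choose $u$ with $nh(u)+H(u)<0$. Take $t_k\to\infty$ and $v_k\to u$ with $-2l(t_kv_k)/t_k^2\to h(u)$. Let $B$ be a ball on which $l$ is bounded below, and let $0<\delta<1$. By concavity, $l\ge(1-\delta)l(t_kv_k)-c$ on the ball $(1-\delta)t_kv_k+\delta B$. On this ball,
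\[
\log f\ge-\tfrac12t_k^2\big\{(1-\delta)nh(u)+(1-\delta)^2H(u)+o(1)\big\}.
\]
For small fixed $\delta$ the right side tends to $+\infty$. The balls have the same volume, so $M_n=\infty$.
\end{proof}

The next lemma removes the cancellations from a quadratic form. A cone is pointed if it contains no line, and simplicial if it has linearly independent generators.

\begin{lemma}\label{lem:cones}
Let $\Gamma\ne\{0\}$ be a pointed polyhedral cone, $A$ a symmetric matrix, and $w$ a linear function that is nonnegative on $\Gamma$. Suppose that every $u\in\Gamma$ with $w(u)=0$ satisfies $u'Au\ge0$, and that if also $u'Au=0$, then $u'Ax\ge0$ for all $x\in\Gamma$. Then there is $\kappa\ge0$ such that $\Gamma$ is a finite union of simplicial cones of dimension $\dim\Gamma$, in each of which the generators satisfy
\[
v_j'Av_k+\kappa w(v_j)w(v_k)\ge0\quad\text{for all }j,k.
\]
\end{lemma}
\begin{proof}
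We first find a nonzero $v\in\Gamma$ and $\kappa\ge0$ such that
\begin{equation}\label{eq:apex}
v'Ax+\kappa w(v)w(x)\ge0\quad\text{for all }x\in\Gamma.
\end{equation}
If some nonzero $u\in\Gamma$ has $w(u)=u'Au=0$, take $v=u$. Otherwise let $\Delta$ be a compact convex cross-section of $\Gamma$. The function $w$ is positive on the compact set $\{x\in\Delta:x'Ax\le0\}$, so $x'Ax+\kappa w(x)^2$ is positive on $\Delta$ for large $\kappa$. Let $v$ minimize it over $\Delta$. The first order condition is
\[
v'Ax+\kappa w(v)w(x)\ge v'Av+\kappa w(v)^2>0\quad\text{for all }x\in\Delta,
\]
which gives \eqref{eq:apex}.

We now use induction on $\dim\Gamma$. In dimension one, \eqref{eq:apex} is the assertion. In higher dimensions, $\Gamma$ is the union of the cones $\Gamma_1+\{tv:t\ge0\}$, where $\Gamma_1$ runs over the facets that do not contain $v$. Indeed, for $x\in\Gamma$ there is a largest $t\geq0$ with $x-tv\in\Gamma$, and this point lies on such a facet. Each facet satisfies the hypothesis. Decompose it by induction and add $v$ to the generators of each simplicial cone. The generators remain independent, because $v$ is outside the span of the facet. The new inequalities follow from \eqref{eq:apex}. All the inequalities persist when $\kappa$ increases, so we may take the largest of the finitely many values used.
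\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Necessity.} Let $(D,R)$ be any pair, with $D$ in the cell $\Pi$. Choose compact balls $B_0$, $B_+$ and $B_-$ in the relative interiors of $D$, $R$ and $\Pi$, each of the same dimension as the set containing it, with $0\notin B_+$. For $t\ge2$ let
\[
U_t=\big\{\alpha=(1-t^{-1})x+tu+t^{-1}z:\ x\in B_0,\ u\in B_+,\ z\in B_-\big\}.
\]
Every element of $R$ is a recession direction of $\Pi$, so $U_t$ lies in the interior of $\Pi$. The following estimates hold uniformly on $U_t$ and in $t$.
\begin{itemize}
\item Decompose $\R^d$ orthogonally into the span of $R$, its complement among the directions of $D$, and the complement of the directions of $D$. The set $U_t$ contains a translate of a product of balls in these spaces with radii $ct$, $c$ and $c/t$. Its volume is at least $c_1t^{\dim R-(d-\dim D)}$.
\item Since $R\subseteq K$, each $a_j'\alpha$ is bounded above. Hence each $W_j(a_j'\alpha)$ is bounded.
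\item Let $\dot\lambda_i$ be the linear part of $\lambda_i$ on $\Pi$, which is nonnegative on $R$. Then $\lambda_i(\alpha)=(1-t^{-1})\lambda_i(x)+t\dot\lambda_i(u)+t^{-1}\lambda_i(z)$. A nonnegative affine function on a convex set either vanishes identically or is positive on its relative interior. It follows that $\lambda_i(\alpha)\asymp t^{\epsilon_i}$.
\item The points $\alpha$ and $x+tu$ lie in $\Pi$ at distance $O(1/t)$, and the gradient of $F$ between them is $O(t)$. Hence $F(\alpha)=F(x+tu)+O(1)$.
\end{itemize}
By \eqref{eq:fclass},
\begin{equation}\label{eq:box}
\int_{U_t}f(\alpha)\dd\alpha\ge c\,t^{\deg(D,R)}\exp\Big\{-\max_{x\in B_0,\,u\in B_+}F(x+tu)\Big\}.
\end{equation}
Suppose that $M_n<\infty$. The distance of $U_t$ from the origin tends to infinity, so the left side of \eqref{eq:box} tends to zero. For a flat pair the maximum does not depend on $t$, which proves (ii).

Suppose that (i) fails on some half-line. The cells are convex and finite in number, so one of them contains a terminal part $D$ of the half-line. On $D$ the function $F$ is a polynomial that is unbounded below. Let $R$ be the cone generated by the direction of $D$. The maximum in \eqref{eq:box} is then at most $-ct$ for large $t$, and the right side tends to infinity. This contradiction proves (i).

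\medskip
\emph{Sufficiency.} Assume (i) and (ii). We proceed in four steps.

\emph{Step 1: reduction to nonnegative coefficients.} Let $w(\alpha)$ be the maximum of $1$ and all the $a_j'\alpha$. Cut the cells by finitely many hyperplanes, including the coordinate hyperplanes, and discard null sets. This gives finitely many $d$-dimensional polyhedra that contain no line and on which $w$ is affine. It is enough to integrate $f$ over one of them, say $\Pi$.

Write $\wh\alpha=(\alpha',1)'$, and let $\Gamma\subset\R^{d+1}$ be the closure of the cone generated by $\{\wh\alpha:\alpha\in\Pi\}$. It is a pointed polyhedral cone of dimension $d+1$. Its points with last coordinate zero are the $(u',0)'$ with $u$ a recession direction of $\Pi$. On $\Pi$ we can write $F(\alpha)=\wh\alpha'A\wh\alpha$ with $A$ symmetric, and we regard $w$ and the $\lambda_i$ as linear functions of $\wh\alpha$. These functions are nonnegative on $\Gamma$.

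At a point $(x',s)'\in\Gamma$, the value of $w$ is at least $s$ and at least each $a_j'x$. Therefore, if $v\in\Gamma$ and $w(v)=0$, then $v=(u',0)'$ with $u\in K$. For such a $v$ and any $\alpha\in\Pi$, condition (i) says that
\[
F(\alpha+tu)=F(\alpha)+2t\,v'A\wh\alpha+t^2v'Av
\]
is bounded below for $t\ge0$. Thus $v'Av\ge0$, and in the case of equality $v'A\wh\alpha\ge0$ for all $\alpha\in\Pi$. By taking closures, the hypothesis of Lemma~\ref{lem:cones} holds.

Apply the lemma and increase $\kappa$ by one. Fix one of the simplicial cones, with generators $v_0,\ldots,v_d$. The numbers $b_{jk}=v_j'Av_k+\kappa w(v_j)w(v_k)$ satisfy
\begin{equation}\label{eq:b}
b_{jk}\ge0,\qquad\text{and}\qquad b_{jk}>0\ \text{ if }\ w(v_j)w(v_k)>0 .
\end{equation}
By Assumption~\ref{as:general}(c), $n\sum_jW_j(a_j'\alpha)\ge\kappa w(\alpha)^2-c$. Hence, for $\wh\alpha=\sum_j\theta_jv_j$ with all $\theta_j>0$,
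\begin{equation}\label{eq:upper}
f(\alpha)\le c\exp\Big\{-\sum_{j,k}b_{jk}\theta_j\theta_k\Big\}\prod_i\lambda_i(\alpha)^{n\gamma_i}.
\end{equation}

\emph{Step 2: logarithmic coordinates.} Scale each generator so that its last coordinate is $1$ or $0$. The coefficients of the generators of the first kind sum to one, so one of them is at least $1/(d+1)$. After relabeling, it is enough to treat the region where $v_0$ has last coordinate $1$ and $1/(d+1)\le\theta_0\le1$. There $(\theta_1,\ldots,\theta_d)$ are affine coordinates for $\alpha$. Put $\tau_j=\log\theta_j$ for $j\ge1$, and always put $\tau_0=0$. Let $S_i=\{j:\lambda_i(v_j)>0\}$, which is nonempty, and define
\[
m(\tau)=\max_{j,k:\,b_{jk}>0}(\tau_j+\tau_k),\qquad
\chi(\tau)=\sum_{j=1}^d\tau_j+n\sum_i\gamma_i\max_{j\in S_i}\tau_j .
\]
Since $w(v_0)\ge1$, we have $b_{00}>0$ and so $m\ge0$. Moreover, $\sum_{j,k}b_{jk}\theta_j\theta_k\ge ce^{m(\tau)}$ and $\lambda_i(\alpha)\asymp\exp(\max_{j\in S_i}\tau_j)$. By \eqref{eq:upper}, the integral of $f$ over the region is at most
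\begin{equation}\label{eq:tropical}
c_1\int_{\R^d}\exp\big\{\chi(\tau)-ce^{m(\tau)}\big\}\dd\tau .
\end{equation}

\emph{Step 3: sign vectors.} We claim that $\chi(\tau)<0$ for every nonzero $\tau\in\{-1,0,1\}^d$ with $m(\tau)=0$. Let $J_+$, $J_0$ and $J_-$ be the sets of $j\in\{0,\ldots,d\}$ with $\tau_j=1$, $0$ and $-1$. Note that $0\in J_0$.

Suppose that $J_+$ is empty. Then $\sum_j\tau_j<0$, and each $\max_{j\in S_i}\tau_j$ is $0$ or $-1$. If it is $-1$, then $\lambda_i(v_0)=0$, so $\lambda_i$ vanishes at a point of $P$ and $\gamma_i\ge0$ by Assumption~\ref{as:general}(b). Hence $\chi(\tau)<0$.

Suppose that $J_+$ is nonempty. Because $m(\tau)=0$, we have $b_{jk}=0$ for $j\in J_+$ and $k\in J_+\cup J_0$. Taking $k=j$ in \eqref{eq:b} gives $w(v_j)=0$ for $j\in J_+$. Therefore $v_j=(u_j',0)'$ with $u_j\in K$, and $v_j'Av_k=0$ for all $k\in J_+\cup J_0$. Let $R$ be the cone generated by these $u_j$. Let $D$ be the set of $\alpha$ for which $\wh\alpha$ lies in the cone generated by $\{v_k:k\in J_+\cup J_0\}$. Then $(D,R)$ is a flat pair, with
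\[
\dim R=|J_+|,\qquad d-\dim D=|J_-|,\qquad \epsilon_i=\max_{j\in S_i}\tau_j .
\]
Thus $\chi(\tau)=\deg(D,R)$, which is negative by (ii).

\emph{Step 4: general vectors.} Let $\tau\in\R^d$ be nonzero with $m(\tau)=0$. For $r>0$ put $\tau_j^{(r)}=\sgn(\tau_j)1\{|\tau_j|>r\}$. The map $\tau_j\mapsto\tau_j^{(r)}$ is odd and nondecreasing. It therefore commutes with maxima and preserves each inequality $\tau_j\le-\tau_k$, so $m(\tau^{(r)})=0$. Since $\int_0^\infty\sgn(s)1\{|s|>r\}\dd r=s$ for every real $s$, Step 3 gives
\[
\chi(\tau)=\int_0^{\max_j|\tau_j|}\chi(\tau^{(r)})\dd r<0 .
\]
The functions $\chi$ and $m$ are continuous and positively homogeneous, $m\geq0$, and $\chi<0$ where $m=0$ on the unit sphere. By compactness, $\chi(\tau)\le c_1m(\tau)-c_2|\tau|$ for all $\tau$. The function $c_1m-ce^m$ is bounded above, so \eqref{eq:tropical} is finite. There are finitely many regions, and hence $M_n<\infty$.
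\end{proof}

\begin{proof}[Proof of Remark \ref{rem:IG}]
The extra factor is at least one, so (i) and (ii) remain necessary. If $\nu_k$ increases along a flat pair, the $n^{\text{th}}$ power of the factor is at least $\exp(c\sqrt t)$ on $U_t$. Then \eqref{eq:box} gives $M_n=\infty$.

For the converse, use the notation of Step 2 and regard $\nu_k$ as a linear function of $\wh\alpha$. Suppose that $\nu_k(v_j)>0$. If $b_{jj}=b_{0j}=0$, then $w(v_j)=0$, and the half-line from $v_0$ in the direction $v_j$ gives a flat pair along which $\nu_k$ increases. This is excluded, so $b_{jj}>0$ or $b_{0j}>0$. In either case $\tau_j\le m(\tau)$. It follows that $\nu_k\le c_1e^{m(\tau)}$. The extra factor thus adds at most $c_2e^{m(\tau)/2}$ to the exponent in \eqref{eq:tropical}, which is absorbed by halving $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lines}]
The function $q$ is Lipschitz and positively homogeneous. Hence, uniformly for $x$ in a bounded set and $t\ge0$,
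\begin{equation}\label{eq:line}
F(x+tu)=\tfrac12t^2u'Vu+t\{x'Vu+\xi(u)\}+O(1).
\end{equation}
If $u\notin K$, some $W_j$ grows faster than $t^2$ along the half-line, so $f(x+tu)\to0$. If $u\in K$, all the $W_j$ stay bounded, so $f(x+tu)\to0$ if and only if $F(x+tu)\to+\infty$. By \eqref{eq:line}, this holds for all $x$ exactly when $u$ satisfies the condition in (c). Thus (b) and (c) are equivalent.

If (c) holds, then $F$ tends to $+\infty$ on every half-line with direction in $K$. Condition (i) of Proposition~\ref{prop:main} holds and there are no flat pairs, which gives (a).

Suppose that (a) holds, and let $u\in K$ be nonzero. Condition (i) and \eqref{eq:line} give $u'Vu\ge0$. If $u'Vu=0$, they also give $x'Vu+\xi(u)\ge0$ for all $x$, so $Vu=0$ and $\xi(u)\ge0$. If in addition $\xi(u)=0$, then $f$ is bounded away from zero on $\{x+tu:|x|\le1,\ t\ge0\}$. This set has infinite volume, which contradicts (a). Hence (c) holds.
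\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
By Proposition~\ref{prop:lines}, it is enough to show that $\xi(u)>0$ for every nonzero $u\in K$ with $Vu=0$. At the mode, $\nabla l(\mu^*)=Q(\mu^*-\mu)$, so $\zeta=V\mu^*-n\nabla l(\mu^*)$. Put $\psi(t)=l(\mu^*+tu)$, and let dots denote derivatives. Then $\xi(u)=n\{q(u)+\dot\psi(0)\}$.

The function $\psi$ is concave and $\psi(t)/t\to-q(u)$, because $u\in K$. Also, $Vu=0$ gives $(n-1)u'Cu=u'Qu>0$, so $\ddot\psi(0)=-u'Cu$ is nonzero and hence negative. The slope of $\psi$ at zero is therefore strictly larger than its limiting slope $-q(u)$, and $\xi(u)>0$.

Finally, if $n$ is below the right side of \eqref{eq:nstar}, then $u'Vu>0$ for all nonzero $u\in K$. If $n$ is above it, then $u'Vu<0$ for some $u\in K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ar}]
The cone $K$ is $\{u\le0\}$ for the Poisson model and $\{u\ge0\}$ for the stochastic volatility model. The off-diagonal entries of $V$ are those of $Q$.

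(i) A positive semidefinite matrix is copositive-plus on every cone. Conversely, suppose that $u'Vu<0$, and let $\bar u$ have entries $|u_t|$. The off-diagonal entries of $V$ are nonpositive, so $\bar u'V\bar u\le u'Vu<0$. One of $\pm\bar u$ lies in $K$, and Proposition~\ref{prop:laplace} gives $M_n=\infty$.

(ii) The off-diagonal entries are now nonnegative, so $u'Vu\ge\sum_tV_{tt}u_t^2$ on $K$. If all $V_{tt}>0$, condition (c) of Proposition~\ref{prop:lines} holds. If $V_{tt}\le0$, the $t^{\text{th}}$ coordinate vector, with the sign that places it in $K$, has $u'Vu\le0$ and $Vu\neq0$. Then (c) fails.

(iii) By \eqref{eq:nstar}, $1\le n^*\le1+2/(\sigma^2\max_tC_t)$. It is therefore enough to show that a bound $\max_{t\le T}C_t\le B$ implies a bound on $\max_{t\le T}|y_t|$ that does not depend on $T$. Let $x=\mu^*-\mu$ and $\delta=(1-|\phi|)^2/\sigma^2$. At an index $t$ with $|x_t|=\|x\|_\infty$, diagonal dominance gives
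\begin{equation}\label{eq:dominance}
\sgn(x_t)(Qx)_t\ge\delta\|x\|_\infty .
\end{equation}
In the stochastic volatility model the mode satisfies $(Qx)_t=C_t-1/2$. Hence $\|x\|_\infty\le(B+1/2)/\delta$, and $y_t^2=2C_te^{\mu_0+x_t}$ is bounded.

In the Poisson model $C_t=e^{\beta+\mu_0+x_t}$, so $x_t\le\log B-\beta-\mu_0$ for all $t$. Also $(Qx)_t=y_t-C_t\ge-B$. If $\|x\|_\infty$ is attained at a negative entry, \eqref{eq:dominance} gives $\|x\|_\infty\le B/\delta$. Thus $\|x\|_\infty$ is bounded in either case, and so is $y_t\le B+4\sigma^{-2}\|x\|_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Here $K=\{u\le0\}$ and $\xi(u)=-(2y+\zeta)'u$. By Proposition~\ref{prop:lines}, $M_2=\infty$ if and only if one of the following systems has a solution $u\le0$:
\begin{gather*}
u'Vu\le0,\quad \pm(Vu)_j\ge1\qquad\text{for some $j$ and some sign},\\
Vu=0,\quad \xi(u)\le0,\quad \textstyle\sum_ju_j=-1 .
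\end{gather*}
Feasibility of a rational system of linear inequalities together with one quadratic inequality is in NP \citep{Vavasis}. Hence finiteness of $M_2$ is in co-NP.

For hardness, let $k_0,k_1,\ldots,k_T$ be positive integers. The NP-complete subset sum problem asks whether some subset of $k_1,\ldots,k_T$ has sum $k_0$. Let $u\in\R^{3T}$ have blocks $(x_t,z_t,s_t)$, put $s_0=0$, and define the symmetric integer matrix $A$ by
\begin{align*}
u'Au={}&2\sum_{t=1}^Tx_tz_t+\sum_{t=2}^T(x_t+z_t-x_{t-1}-z_{t-1})^2\\
&+\sum_{t=1}^T(s_t-s_{t-1}-k_tx_t)^2+\{s_T-k_0(x_T+z_T)\}^2 .
\end{align*}
This matrix is block tridiagonal, and every term is nonnegative for $u\ge0$. Suppose that $u\ge0$ is nonzero and $u'Au=0$. Then $x_t+z_t$ equals a constant $a$, which is positive because $a=0$ would force $u=0$. Moreover $x_t\in\{0,a\}$ and $\sum_tk_tx_t=k_0a$, so $u$ encodes a solution. Conversely, every solution gives such a $u$. At this $u$ the gradients of the squares vanish, so $Au$ has blocks $(z_t,x_t,0)$ and is nonzero. Hence $A$ is copositive-plus on $K$ if and only if the subset sum instance has no solution.

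Let $\varepsilon=1/(1+\sum_{j,k}|A_{jk}|)$ and $Q=I+\varepsilon A$, which is positive definite. With $\mu=0$ and all counts equal to one, the mode is zero and $C=I$. For $n=2$ the Laplace proposal therefore has $V=Q-I=\varepsilon A$. By Proposition~\ref{prop:laplace}, $M_2<\infty$ if and only if the instance has no solution.
\end{proof}

\end{document}
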